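\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Ho}{H_{\mathrm f}^{\mathrm{out}}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\PO}{\mathsf{P}_\Omega}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}
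\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\SP}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The semi-relativistic mass shell: a short proof]
{A short proof of the regularity of the mass shell in the
semi-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a free electron in the semi-relativistic Pauli-Fierz model at weak
coupling. K\"onenberg and Matte proved that its mass shell is twice
continuously differentiable and strictly convex on any given ball of total
momenta, that the fiber Hamiltonian has ground states only at momentum zero,
and that the infra-red renormalized fiber Hamiltonian has an exactly two-fold
degenerate ground state energy. We give a short proof of their two main
theorems in full. Approximate convexity of the mass shell implies a form bound
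on the velocity of the electron. By the pull-through formula, this bound yields
both the spectral gap and a logarithmic bound on the derivative of the ground
state at a fixed infra-red cutoff. Interpolation then gives the convexity back.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The general framework}

For an electron coupled to massless photons, the lowest energy at fixed total
momentum, called the mass shell, is not an isolated eigenvalue. Regular
perturbation theory therefore says nothing about its smoothness. The
mathematical study of this problem goes back to Fr\"ohlich \cite{F73,F74}.
In non-relativistic quantum electrodynamics the curvature of the mass shell was
estimated by a renormalization group analysis in \cite{BCFS}. Its $C^2$
regularity and strict convexity were proved in \cite{FP} by the iterative
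analytic perturbation theory of \cite{Pi,CFP}. K\"onenberg and Matte \cite{KM}
adapted that method to the semi-relativistic model of \cite{MS}, and they also
determined the multiplicity of the renormalized ground state energy. We know of
no other proof of their results. The compactness arguments of \cite{HS2,HHS}
produce dressed ground states in related models at almost every momentum of a
suitable region, but they do not give $C^2$ regularity. The analyticity theorem
of \cite{AH} concerns the Nelson model.

The central quantity in \cite{FP,KM} is the derivative $\chi$ of the infra-red
cutoff ground state with respect to the total momentum. It is estimated there
by a recursion, which requires comparing projections, velocities and reduced
resolvents at successive cutoffs. The purpose of this article is to show that
$\chi$ can be estimated directly, at a fixed cutoff $\rho$. We use three
observations, in which $H$ is the cutoff Hamiltonian and $E$ its mass shell.

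\smallskip\noindent
(a) If $E$ lies above a paraboloid that almost touches it with slope $v$, then
$\pm(\nabla H-v)\le c\tau^{-1/2}(H-E+\tau)$ for photon energies $\tau\ge\rho$.

\smallskip\noindent
(b) Inserted into the pull-through formula, this bounds the number of photons,
counted relative to a coherent state, in every state of low energy and also in
$\chi$. Since the number operator has a gap, we obtain the spectral gap of $H$
and $\|\chi\|=O(|\ln\rho|^{1/2})$. Hence $\nabla^3E=O(|\ln\rho|)$.

\smallskip\noindent
(c) Halving the cutoff changes $E$ by $O(\rho)$. By interpolation it changes
$\nabla^2E$ by $O(\rho^{1/3}|\ln\rho|)$. This is summable, so the hypothesis of
(a) persists.

\smallskip\noindent
An induction over the cutoffs thus remains, but it carries only one inequality
for the scalar function $E$. The dressed ground states are treated afterwards
with a single trial vector.

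Several ingredients are borrowed. That a lower bound on $\nabla^2E$ controls
the resolvent in the pull-through formula for a ground state is an idea of
Hasler and Siebert \cite{HS1,HS2}. Observation (a) is an operator version of
it, which applies to other vectors as well. Bounding a multiplicity by the
overlap with the vacuum is a known device, see \cite{HiSp}. The use of a gap
inequality in field space to estimate $\chi$ resembles corrector estimates in
stochastic homogenization \cite{GO}. For the Nelson model, bounds of order
$\rho^{-\delta}$ on $\chi$ and $\nabla^3E$ were derived in \cite{DP} by the
iterative method. From \cite{KM} we take the dressing transformation, the
treatment of the square root by resolvents, the relative bounds of
Lemmas~\ref{le-rb} and~\ref{le-compare}, and the idea of
Lemma~\ref{le-overlap}. All of this is proved below. We quote only textbook
facts about self-adjoint operators and Fock spaces.

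\subsection{The model and main results}

Let $\sF$ be the bosonic Fock space over $L^2(\RR^3\times\ZZ_2)$, with vacuum
$\Omega$, vacuum projection $\PO$, number operator $N$, energy
$\Hf=d\Gamma(|k|)$ and momentum $\Pf=d\Gamma(k)$. We use the same symbols in the
Fock space over any subset of the photon momenta. The polarization index
$\lambda$ is mostly suppressed, and $\int dk$ includes the sum over it. Put
$\vp(g)=2^{-1/2}(a^*(g)+a(g))$ and
\[
G(k,\lambda)=(2\pi)^{-3/2}\,1_{|k|<\kappa}\,|k|^{-1/2}\varepsilon_\lambda(k),
\]
where $\kappa>0$ and $\varepsilon_0(k),\varepsilon_1(k)$ is a real orthonormal
basis of $k^\perp$. With the Pauli matrices $\sigma$ and a coupling constant
$\ee>0$, the Hamiltonian at total momentum $P\in\RR^3$ and the mass shell are
\begin{equation}\label{def-H}
H(P)=\sqrt{\big(\sigma\cdot(P-\Pf+\ee\vp(G))\big)^2+1}+\Hf,\qquad
E(P)=\inf\Spec H(P).
\end{equation}
The operator acts in $\sH=\CC^2\otimes\sF$. We write
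$\cB_\pp=\{P\in\RR^3:|P|<\pp\}$.

\begin{thm}[\cite{KM}]\label{thm1}
Given $\kappa,\pp>0$, there is $\ee_0>0$ such that for $0<\ee\le\ee_0$:

\noindent(1) On $\cB_\pp$ the function $E$ is of class $C^2$ and strictly
convex. The origin is its only global minimizer in $\RR^3$.

\noindent(2) $E(0)$ is an eigenvalue of $H(0)$ of multiplicity two, and its
eigenvectors belong to $\dom(N^{1/2})$.

\noindent(3) For $0<|P|<\pp$, the number $E(P)$ is no eigenvalue of $H(P)$.
\end{thm}

\begin{proof}
Part (1) is proved in Section~\ref{sec-C2}, Parts (2) and (3) in
Section~\ref{sec-gs}.
\end{proof}

The second theorem involves infra-red cutoffs. For $0\le j\le\infty$ let
\[
\rho_j=\kappa2^{-j},\qquad \cA_j=\{\rho_j\le|k|<\kappa\},\qquad G_j=1_{\cA_j}G .
\]
Replacing $G$ by $G_j$ in \eqref{def-H} defines an operator $H_j^\infty(P)$ in
$\sH$. For finite $j$ the same expression defines an operator $H_j(P)$ in
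$\sH_j=\CC^2\otimes\sF(\cA_j)$, which is the part of $H_j^\infty(P)$ in the
reducing subspace $\sH_j\otimes\Omega$. Put $E_j=\inf\Spec H_j$ and
$E_\infty=E$. In particular, $\sH_0=\CC^2$ and $E_0(P)=\sqrt{P^2+1}$. On
$\cB_\pp$ the function $E_j$ will turn out to be smooth, to satisfy
$|\nabla E_j|<1$, and to coincide with $\inf\Spec H_j^\infty$. With
$\cS_j=\cA_{j+1}\setminus\cA_j$ and
$U(f)=\exp\big(2^{-1/2}\ee\,(a^*(f)-a(f))\big)$ we set
\begin{gather*}
f_j(P)=1_{\cS_j}\frac{G\cdot\nabla E_j(P)}{|k|-k\cdot\nabla E_j(P)},\qquad
U_j=U(f_j),\qquad W_j=U_0\cdots U_{j-1},\\
\wt H_j^\infty=W_jH_j^\infty W_j^*,\qquad
\wt H_\infty=\lim_{j\to\infty}\wt H_j^\infty .
\end{gather*}
We shall see that this limit exists in the norm resolvent sense.

The space $\sH$ is the infinite tensor product of
$\CC^2\otimes\sF(\{|k|\ge\kappa\})$ and the spaces $\sF(\cS_j)$, $j\ge0$, with
the vacua as reference vectors. Let $\sH_P^\ren$ be the product of the same
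spaces with reference vectors $U_j^*(P)\Omega$. Then
$W_\infty=1\otimes U_0\otimes U_1\otimes\cdots$ maps $\sH_P^\ren$ unitarily onto
$\sH$, and the renormalized Hamiltonian is
$H^\ren=W_\infty^*\wt H_\infty W_\infty$.

Let $\fA^\circ\subset\cB(\sH)$ be the $*$-algebra generated by the bounded
operators on the individual factors, and let $\fA$ be its norm closure. The
spin matrices and the Weyl operators of the individual factors generate a
$C^*$-subalgebra $\fW\subset\fA$. Letting every operator act on its own factor
in $\sH_P^\ren$ defines a representation $\pi_P$ of $\fA$. By construction,
\begin{equation}\label{local}
W_\infty\pi_P(A)W_\infty^*=W_jAW_j^*\qquad
\text{for $A\in\fA^\circ$ and all large $j$.}
\end{equation}

\begin{thm}[\cite{KM}]\label{thm2}
Given $\kappa,\pp>0$, there are $c,\ee_0>0$ such that for $0<\ee\le\ee_0$ and
$P\in\cB_\pp$:

\noindent(1) $E(P)$ is an eigenvalue of multiplicity two of $\wt H_\infty(P)$
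and of $H^\ren(P)$, and
\[
\big\|1_{\{E\}}(\wt H_\infty)-1_{\{E_j\}}(\wt H_j^\infty)\big\|
\le c\,\ee\,(1+\ee\sqrt j)\,\rho_j\le c\,\ee\,(1+\ee)^j\rho_j .
\]
(2) For $A\in\fA^\circ$ the limit
$\omega_P(A)=\lim_j\Tr[1_{\{E_j\}}(H_j^\infty)A]$ exists. It has a unique
extension $\omega_P\in\fA^*$, namely
$\omega_P(A)=\Tr[1_{\{E\}}(H^\ren)\pi_P(A)]$.

\noindent(3) For $Q\in\cB_\pp$, $Q\ne P$, the representations $\pi_P$ and
$\pi_Q$ of $\fW$ are disjoint. In particular, $\omega_P$ is not $\pi_Q$-normal
on $\fW$.
\end{thm}

\begin{proof}
Part (1) is proved in Section~\ref{sec-gs}, Parts (2) and (3) in
Section~\ref{sec-rep}.
\end{proof}

\begin{rem}
The first bound in Theorem~\ref{thm2}(1) is slightly sharper than that of
\cite{KM}. On the other hand, the auxiliary convergence rates for $\nabla E_j$
and $\nabla^2E_j$ found there are better than those we get by interpolation.
They are not part of the two theorems.\hfill$\Diamond$
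\end{rem}

\noindent{\bf Convention.}
We fix $\kappa$ and $\pp$, put $\rr=\pp+6$, and define $q\in(0,\frac12)$ by
$1-2q=\rr/\sqrt{\rr^2+1}$. The letter $c$ stands for constants depending only on
$\kappa$ and $\pp$, and $\ee$ is always assumed small in terms of these two
numbers. The argument $P$ is often omitted.

\section{Relative bounds and self-adjointness}\label{sec-rb}

\subsection{An intertwining formula}

The square root is handled by one lemma. For a self-adjoint operator $D$ write
$T=\sqrt{D^2+1}$ and $R_s=(D-is)^{-1}$, and use primes for a second operator
$D'$. Let $d\nu(s)=\pi^{-1}\sqrt{1-s^{-2}}\,ds$ on $\{|s|\ge1\}$. Integrals over
$\nu$ are principal values at infinity. The substitution $s^2=1+y^2$ gives
$\frac2\pi\int_1^\infty\frac{x^2}{x^2+s^2}\sqrt{1-s^{-2}}\,ds=\sqrt{x^2+1}-1$,
whence
\begin{equation}\label{sqrt}
T\psi=\psi+\int(1+isR_s)\psi\,d\nu(s),\qquad\psi\in\dom(D).
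\end{equation}

\begin{lem}\label{le-int}
Let $D$ and $D'$ be self-adjoint in Hilbert spaces $\mathscr K$ and
$\mathscr K'$, and let $B:\mathscr K\to\mathscr K'$ be bounded. Then
$\Lambda(B)\psi=-\int is\,R_s'BR_s\psi\,d\nu(s)$ exists for $\psi\in\dom(D)$, and
for $\eta\in\dom(D')$,
\begin{equation}\label{Lambda}
\|\Lambda(B)\psi\|\le3\|B\|\,\|T^{1/2}\psi\|,\qquad
|\SP\eta{\Lambda(B)\psi}|\le3\|B\|\,\|T'^{1/2}\eta\|\,\|\psi\|.
\end{equation}
If $B_n\to B$ strongly, then $\Lambda(B_n)\psi\to\Lambda(B)\psi$. If $X$ is
bounded and $D'X-XD=B$ holds on a core of $D$, then
\begin{equation}\label{intertwine}
R_s'X-XR_s=-R_s'BR_s,\qquad T'X-XT=\Lambda(B)\ \text{ on }\dom(D).
\end{equation}
\end{lem}

\begin{proof}
Write $-isR_s'BR_s=R_s'B-R_s'BDR_s$. By the spectral theorem, the truncated
integrals of $R_s'$ have norm at most $1$ and converge strongly. Moreover,
$\|R_s'BDR_s\psi\|\le|s|^{-3/2}\|B\|\,\|T^{1/2}\psi\|$. This proves existence,
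the first bound, and, by dominated convergence, the assertion on $B_n$. The
second bound is the first one for the adjoint integrand. Finally, $D'X-XD=B$
extends to $\dom(D)$ by closure. This gives the resolvent identity, which we
insert into \eqref{sqrt}.
\end{proof}

\subsection{The fiber Hamiltonians}

We recall two facts about Fock space; see, e.g., \cite{Ar}. First,
\begin{equation}\label{field}
\|\vp(g)\psi\|\le2\||k|^{-1/2}g\|\,\|\Hf^{1/2}\psi\|+\|g\|\,\|\psi\|,
\end{equation}
where $\Hf$ need only count the photons in the support of $g$. Second, let
$f,g\in L^2$ be real with bounded support, and let $\mu$ be $|k|$ or a component
of $k$. Then $U=U(f)$ and $U^*$ preserve $\dom(\Hf)$, and on this domain
\begin{equation}\label{Weyl}
\begin{gathered}
U^*a(k)U=a(k)+2^{-1/2}\ee f(k),\qquad U\vp(g)U^*=\vp(g)-\ee\SP fg,\\
U\,d\Gamma(\mu)\,U^*=d\Gamma(\mu)-\ee\vp(\mu f)+\tfrac12\ee^2\SP f{\mu f}.
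\end{gathered}
\end{equation}

The operator $\sigma\cdot(P-\Pf+\ee\vp(G_j))$ is $\Hf$-bounded, and its commutator
with $\Hf$ is form bounded by $\Hf+1$. By Nelson's commutator theorem
\cite[Theorem~X.37]{RS} it is essentially self-adjoint on every core of $\Hf$.
We denote its closure by $D_j^\infty(P)$ in $\sH$ and by $D_j(P)$ in $\sH_j$. The
square roots in $H_j^\infty$ and $H_j$ are the associated operators $T$.

Let $\Ho$ be the energy of the photons outside $\cA_j$; the index $j$ will be
clear from the context. In the next lemma and in Lemma~\ref{le-compare},
\begin{equation}\label{Hprime}
H'=U(f)H_m^\infty U(f)^*,\qquad 0\le j<m\le\infty,
\end{equation}
where $f\in L^2$ is any real function with
$|f|\le q^{-1}|k|^{-3/2}1_{\cA_m\setminus\cA_j}$.

\begin{lem}\label{le-rb}
For all $P$, the operators $H_m^\infty$ and $H_j$ are self-adjoint on
$\dom(\Hf)$, and
\begin{equation}\label{rb}
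|\SP\psi{(H'-H_j^\infty)\psi}|\le
c\,\ee\rho_j^{1/2}\|H'^{1/2}\psi\|\,\|(\Ho+\rho_j)^{1/2}\psi\|,\qquad
\psi\in\dom(\Hf).
\end{equation}
\end{lem}

\begin{proof}
Let $U=U(f)$, $D=D_j^\infty$, $D'=UD_m^\infty U^*$ and
$\Theta=(\Ho+\rho_j)^{1/2}$. By \eqref{Weyl},
\[
D'-D=\ee\,\sigma\cdot\big\{\vp(G_m-G_j+kf)-\ee\SP f{G_m+\tfrac12kf}\big\}.
\]
The functions $G_m-G_j+kf$ and $|k|f$ are bounded by $c|k|^{-1/2}1_{|k|<\rho_j}$.
So \eqref{field} and \eqref{Weyl} show that $B=(D'-D)\Theta^{-1}$ and
$(U\Hf U^*-\Hf)\Theta^{-1}$ have norm at most $c\,\ee\rho_j^{1/2}$. Since $\Theta$
commutes with $D$, Lemma~\ref{le-int} with $X=\Theta^{-1}$ gives
$(T'-T)\psi=\Lambda(B)\Theta\psi$ on $\dom(\Hf^{3/2})$, which is a core of $\Hf$.

For $j=0$ and $f=0$, the first bound in \eqref{Lambda} yields
$\|(H_m^\infty-H_0^\infty)\psi\|\le c\,\ee\|H_0^\infty\psi\|$. Here
$H_0^\infty=\sqrt{(P-\Pf)^2+1}+\Hf$ is self-adjoint on $\dom(\Hf)$, so the
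Kato-Rellich theorem applies. The second bound in \eqref{Lambda} and
$1\le T'\le H'$ give \eqref{rb}.
\end{proof}

Next, fix $j<\infty$ and apply Lemma~\ref{le-int} with $D'=D_j(Q)$, $D=D_j(P)$
and $X=1$. With $J(Q,P)=(\Lambda(\sigma_a))_{a=1,2,3}$ we obtain
\begin{equation}\label{J}
H_j(Q)-H_j(P)=(Q-P)\cdot J(Q,P).
\end{equation}
Since $\partial_{P_a}R_s=-R_s\sigma_aR_s$, differentiating the integrand of $J$
makes it $O(s^{-2})$ in norm. Hence \emph{every derivative of $J(Q,P)$ of
positive order is a bounded operator, uniformly in $Q$, $P$ and $j$.} In
particular, $H_j$ is a smooth function of $P$ with values in the bounded
operators from $\dom(\Hf)$ to $\sH_j$. Its gradient is $J(P,P)$, and its second
and third derivatives are uniformly bounded.

We also need two symmetries. Let $\vartheta$ be complex conjugation followed by
$\sigma_2$. It anticommutes with $D_j$, so it commutes with $H_j$, and
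$\vartheta^2=-1$. Therefore every eigenvalue of $H_j$ of finite multiplicity has
even multiplicity (Kramers' theorem; compare \cite{MS}). Furthermore, the
one-photon unitary
$g(k,\lambda)\mapsto-\sum_{\lambda'}\varepsilon_\lambda(k)\cdot
\varepsilon_{\lambda'}(-k)\,g(-k,\lambda')$ reverses the signs of $k$ and $G_j$. Its
second quantization transforms $H_j(P)$ into $H_j(-P)$, so $E_j$ is even.

\section{A priori bounds on the mass shell}

The bounds of this section are variational. The concavity argument in the first
proof goes back to \cite{F74}.

\begin{lem}\label{le-Lip}
We have $|E_j-E_0|\le c\,\ee E_0$ on $\RR^3$ for $0\le j\le\infty$. For $j<\infty$,
\begin{equation}\label{Lip}
E_j(P+h)\ge E_j(P)-(1-q)|h|,\qquad|P|\le\rr,\ h\in\RR^3.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{rb} with $f=0$ we have $\pm(H_j^\infty-H_0^\infty)\le c\,\ee H_j^\infty$.
Since $E_0$ is $1$-Lipschitz and $|\Pf|\le\Hf$, we also have $H_0^\infty\ge E_0$,
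with equality on the vacuum. This proves the first claim. Combined with
$E_0(P+h)\ge E_0(P)-(1-2q)|h|$, it gives
\[
E_j(P+h)-E_j(P)\ge-(1-2q+c\sqrt\ee)\,|h|,\qquad|h|\ge\sqrt\ee .
\]
As $\nabla^2H_j$ is bounded, $h\mapsto E_j(P+h)-c|h|^2$ is an infimum of concave
functions, hence concave. Its difference quotients at $0$ along a ray are
therefore non-increasing. This extends the last bound, with a larger $c$, to
$|h|<\sqrt\ee$.
\end{proof}

\begin{lem}\label{le-compare}
Let $|P|\le\rr$ and let $H'$ be as in \eqref{Hprime}. Then, on
$\sH=\sH_j\otimes\sF(\RR^3\setminus\cA_j)$,
\begin{gather}
H_j^\infty-E_j\ge q\Ho+(H_j-E_j)\otimes\PO,\label{out}\\
\pm(H'-H_j^\infty)\le c\,\ee\rho_j^{1/2}H_j^\infty,\qquad
\pm(H'-H_j^\infty)\le c\,\ee\,(H_j^\infty-E_j+\rho_j).\label{compare}
\end{gather}
In particular, $\inf\Spec H_j^\infty=E_j$ and
\begin{equation}\label{shift}
|E_m-E_j|\le c\,\ee\rho_j,\qquad j<m\le\infty.
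\end{equation}
\end{lem}

\begin{proof}
On the sector with $n$ photons $k_1,\dots,k_n$ outside $\cA_j$, the operator
$H_j^\infty(P)$ acts as $H_j(P-\sum k_i)+\sum|k_i|$. So \eqref{out} follows from
\eqref{Lip}. By \eqref{rb}, the forms $\pm(H'-H_j^\infty)$ are bounded by
$c\,\ee\rho_j^{1/2}(H'+\Ho+\rho_j)$ and also by $c\,\ee(\rho_jH'+\Ho+\rho_j)$. In both
bounds we write $H'=H_j^\infty+(H'-H_j^\infty)$ and absorb the difference. Then we
use $\Ho+1\le H_j^\infty$ in the first, and \eqref{out} and $E_j\le c$ in the
second. This gives \eqref{compare}, whose second inequality implies
\eqref{shift}.
\end{proof}

\section{Spectral gap and derivatives of the ground state}\label{sec-key}

This section contains the main estimate. The cutoff index $1\le j<\infty$ is
fixed throughout, and all operators act in $\sH_j$, where
$\dom(\Hf)=\dom(N)$. Let $|v|\le1-q$ and define, for $k\in\cA_j$,
\begin{gather*}
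f=\frac{v\cdot G_j}{|k|-k\cdot v},\qquad F=G_j+kf,\qquad
b(k)=a(k)+2^{-1/2}\ee f(k),\\
K=H_j(P)-E_j(P),\qquad K_k=H_j(P-k)+|k|-E_j(P).
\end{gather*}
Then $v\cdot F=|k|f$ and $|F|\le c|k|^{-1/2}$, and \eqref{Lip} gives $K_k\ge q|k|$
for $|P|\le\rr$. We regard $b$ as a map from $\dom(N^{1/2})$ to
$L^2(\cA_j\times\ZZ_2;\sH_j)$. By \eqref{Weyl}, $\|b\psi\|=\|N^{1/2}U(f)\psi\|$.
Since $N\ge1-\PO$, the rank two projection $\Pi_b=U(f)^*\PO U(f)$ satisfies
\begin{equation}\label{Poincare}
\|(1-\Pi_b)\psi\|\le\|b\psi\|.
\end{equation}

\begin{prop}\label{prop-key}
Let $|P|<\rr$ and $|v|\le1-q$, and assume that
\begin{equation}\label{S}
E_j(P+h)\ge E_j(P)+v\cdot h-|h|^2-2^{-j}\qquad\text{for }|h|\le1.
\end{equation}
(1) $E_j(P)$ is an eigenvalue of $H_j(P)$ of multiplicity two, and the rest of
the spectrum lies at distance at least $q\rho_j/2$ from it. The eigenprojection
$\Pi_j$ satisfies $\|b\,\Pi_j\|\le c\,\ee$.

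\noindent(2) $E_j$ and $\Pi_j$ are smooth near $P$. For unit vectors $u\in\RR^3$
and $\phi\in\Ran\Pi_j$, the vector $\chi=(\partial_u\Pi_j)\phi$ and the mass shell
obey
\[
\|\chi\|\le c\,\ee\sqrt j,\qquad\|H_j^{1/2}\chi\|\le c\,(1+\ee\sqrt j),\qquad
|\partial_u^3E_j(P)|\le cj .
\]
\end{prop}

The proof rests on two lemmas. The first is the pull-through formula, which
does not need \eqref{S}.

\begin{lem}\label{le-pull}
If $|P|\le\rr$, $\psi\in\dom(N)$ and $K\psi\in\dom(N^{1/2})$, then for almost
every $k\in\cA_j$,
\begin{equation}\label{pull}
b(k)\psi=K_k^{-1}\big\{b(k)K\psi-2^{-1/2}\ee\,F(k)\cdot(J(P-k,P)-v)\psi\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $D=D_j(P)$ and $D'=\int^\oplus D_j(P-k)\,dk$, and write $(a\psi)(k)=a(k)\psi$.
On vectors with finitely many photons, the commutation relations give
$D'a-aD=B$, where $(B\psi)(k)=-2^{-1/2}\ee\,\sigma\cdot G(k)\psi$. Put
$\zeta_n=\min\{1,(2-N/n)_+\}$. Then $X_n=a\zeta_n$ is bounded, and
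\[
D'X_n-X_nD=B\zeta_n+\ee\,a\,[\sigma\cdot\vp(G_j),\zeta_n]=:B_n .
\]
The last term vanishes on the sectors with $N\notin[n,2n]$. It is bounded
uniformly in $n$, because the commutator is $O(n^{-1/2})$ and $a$ is $O(n^{1/2})$
on the relevant sectors. Thus $B_n\to B$ strongly. By \eqref{intertwine} and
$a(k)\Hf=(\Hf+|k|)a(k)$,
\[
(X_n\psi)(k)=K_k^{-1}\big(X_nK\psi+\Lambda(B_n)\psi\big)(k).
\]
Letting $n\to\infty$ we find
$a(k)\psi=K_k^{-1}\{a(k)K\psi-2^{-1/2}\ee\,G(k)\cdot J(P-k,P)\psi\}$. By \eqref{J}
we also have $\psi=K_k^{-1}\{K\psi+(|k|-k\cdot J(P-k,P))\psi\}$. Multiply this by
$2^{-1/2}\ee f(k)$, add, and use $|k|f=v\cdot F$.
\end{proof}

The second lemma is observation (a) of the introduction. Put
$\|\psi\|_k=\|(K+|k|)^{1/2}\psi\|$.

\begin{lem}\label{le-velocity}
Under the hypotheses of Proposition~\ref{prop-key}, let $k\in\cA_j$, $|u|=1$, and
let $\wt J$ be any of $J(P,P)$, $J(P-k,P)$, $J(P-k,P-k)$. Then, for
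$\eta,\psi\in\dom(N)$,
\begin{gather}
|\SP\eta{u\cdot(\wt J-v)\psi}|\le c|k|^{-1/2}\|\eta\|_k\|\psi\|_k,\qquad
\|\eta\|_k\le c\|K_k^{1/2}\eta\|,\label{vel1}\\
\|K_k^{-1}u\cdot(\wt J-v)\psi\|_k\le c|k|^{-1/2}\|\psi\|_k.\label{vel2}
\end{gather}
\end{lem}

\begin{proof}
From $H_j(P+h)\ge E_j(P+h)$, \eqref{S} and \eqref{J} we get
\[
K+h\cdot(J(P,P)-v)+c|h|^2+2^{-j}\ge0,\qquad|h|\le1.
\]
Choose $h=\pm(|k|/\kappa)^{1/2}u$ and note that $2^{-j}\le|k|/\kappa$. This gives
$\pm u\cdot(J(P,P)-v)\le c|k|^{-1/2}(K+|k|)$, which is the first bound for
$\wt J=J(P,P)$. The other two choices of $\wt J$ differ from this one by
operators of norm at most $c|k|$, so the bound holds for them too.

Next, \eqref{J} and \eqref{Lambda} give
\[
K+|k|=K_k+k\cdot J(P-k,P)\le K_k+c|k|H_j(P-k)\le cK_k,
\]
because $H_j(P-k)\le K_k+c$ and $q|k|\le K_k$. This is the second bound in
\eqref{vel1}. Finally, let $\eta=K_k^{-1}u\cdot(\wt J-v)\psi$. Then
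$\|\eta\|_k^2\le c\SP\eta{K_k\eta}\le c|k|^{-1/2}\|\eta\|_k\|\psi\|_k$, which is
\eqref{vel2}.
\end{proof}

We shall also use that orthogonal projections of the same finite rank satisfy
\begin{equation}\label{angle}
\|\Pi-\Pi'\|=\|(1-\Pi')\Pi\|.
\end{equation}
Indeed, both sides equal the sine of the largest principal angle between the
ranges.

\begin{proof}[Proof of Proposition~\ref{prop-key}]
\emph{Step 1: the gap.} Let $\Xi=1_{[0,q\rho_j/2]}(K)$. Then $\Xi\ne0$, and $b\,\Xi$
is bounded. For normalized $\psi\in\Ran\Xi$ we have $\|\psi\|_k^2\le2|k|$. Hence
\eqref{pull}, \eqref{vel2} and $\|\cdot\|\le|k|^{-1/2}\|\cdot\|_k$ give
\[
\|b(k)\psi\|\le(q\rho_j)^{-1}\|b(k)K\psi\|+c\,\ee|k|^{-1}.
\]
The function $|k|^{-1}$ is square integrable on $\{|k|<\kappa\}$, and $K\psi$ is a
vector in $\Ran\Xi$ of norm at most $q\rho_j/2$. Therefore
$\|b\,\Xi\|\le\frac12\|b\,\Xi\|+c\,\ee$, that is, $\|b\,\Xi\|\le c\,\ee$. By
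\eqref{Poincare}, $\Pi_b$ is injective on $\Ran\Xi$, so $\Xi$ has rank at most
two. By Kramers' theorem $\Xi$ is the projection onto one double eigenvalue,
which must be $\inf\Spec K=0$. This proves (1).

Moreover, $\|\Pi_j-\Pi_b\|\le c\,\ee\le\frac12$ by \eqref{Poincare} and
\eqref{angle}. Using \eqref{Poincare} once more, we conclude that
\begin{equation}\label{Poincare2}
\|\psi\|\le2\|b\psi\|\qquad\text{whenever }\Pi_j\psi=0.
\end{equation}

\emph{Step 2: the energy of $\chi$.} By Kramers' theorem the isolated double
eigenvalue does not split near $P$. The Riesz formula then shows that $E_j$ is
smooth there, and so is $\Pi_j$ as a map from $\sH_j$ to $\dom(N)$. Put
$\phi(t)=\Pi_j(P+tu)\phi$, and denote $t$-derivatives at $0$ by dots. Then
$\chi=\dot\phi$ satisfies
\begin{equation}\label{corrector}
\Pi_j\chi=0,\qquad K\chi=-(u\cdot J(P,P)-\dot E_j)\phi,\qquad
\dot E_j=\SP\phi{u\cdot J(P,P)\phi}.
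\end{equation}
We apply \eqref{vel1} with $|k|=\rho_j$ and use the gap:
\[
\|K^{1/2}\chi\|^2=-\SP\chi{u\cdot(J(P,P)-v)\phi}
\le c\|(K+\rho_j)^{1/2}\chi\|\le c\|K^{1/2}\chi\|.
\]
Thus $\|K^{1/2}\chi\|\le c$. For all $k\in\cA_j$, Lemmas~\ref{le-pull}
and~\ref{le-velocity} also give
\begin{equation}\label{bphi}
|\dot E_j-u\cdot v|\le c|k|^{1/2},\qquad\|b(k)\phi\|_k\le c\,\ee|k|^{-1/2}
\quad\text{(a.e.)}.
\end{equation}

\emph{Step 3: the norm of $\chi$.} Apply \eqref{pull} to $\phi(t)$ at momentum
$P+tu$, keeping $v$, and hence $b$ and $F$, fixed. The term $b(k)K\psi$ vanishes,
and both sides are differentiable in $t$ with values in
$L^2(\cA_j\times\ZZ_2;\sH_j)$. We obtain
\begin{align*}
b(k)\chi={}&-K_k^{-1}\big(u\cdot J(P-k,P-k)-\dot E_j\big)\,b(k)\phi\\
&-2^{-1/2}\ee\,K_k^{-1}F(k)\cdot\big\{\dot J\phi+(J(P-k,P)-v)\chi\big\},
\end{align*}
where $\dot J$, the derivative of $J(P+tu-k,P+tu)$, has norm at most $c$. By
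\eqref{vel2} and \eqref{bphi}, the first line has norm at most
$c|k|^{-1}\|b(k)\phi\|_k\le c\,\ee|k|^{-3/2}$. By \eqref{vel2}, the second line has
norm at most $c\,\ee|k|^{-3/2}(1+\|\chi\|_k)$. Since
$\|\chi\|_k^2\le c+|k|\,\|\chi\|^2$ by Step 2, \eqref{Poincare2} yields
\[
\|\chi\|^2\le c\,\ee^2\int_{\cA_j}\big(|k|^{-3}+|k|^{-2}\|\chi\|^2\big)\,dk
\le c\,\ee^2\big(j+\|\chi\|^2\big).
\]
Hence $\|\chi\|\le c\,\ee\sqrt j$. Together with Step 2 and $E_j\le c$ this also
bounds $\|H_j^{1/2}\chi\|$.

\emph{Step 4: the third derivative.} Let $K(t)=(H_j-E_j)(P+tu)$. Since
$K(t)\phi(t)=0$ and $\phi+t\chi=\phi(t)+O(t^2)$ in $\dom(N)$, we have
$\SP{\phi+t\chi}{K(t)(\phi+t\chi)}=O(t^4)$. The vanishing of the coefficient of
$t^3$ means that
\[
\partial_u^3E_j=\SP\phi{\partial_u^3H_j\,\phi}
+6\operatorname{Re}\SP\chi{\partial_u^2H_j\,\phi}
+6\SP\chi{(\partial_uH_j-\partial_uE_j)\chi}.
\]
The second and third derivatives of $H_j$ are bounded. By \eqref{Lambda} and
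\eqref{Lip}, the last term is at most $c\|H_j^{1/2}\chi\|^2$ in modulus. So
$|\partial_u^3E_j|\le cj$.
\end{proof}

\section{Regularity of the ground state energy}\label{sec-C2}

We now verify \eqref{S} for all cutoffs. The radii $r_j=\pp+5\cdot2^{-j/3}$
decrease to $\pp$ and satisfy $r_j-r_{j+1}>2^{-j/3}$.

\begin{prop}\label{prop-ind}
For every $j\ge1$ and $|P|<r_j$, the hypotheses of Proposition~\ref{prop-key}
hold with $v=\nabla E_{j-1}(P)$.
\end{prop}

\begin{proof}
Suppose that the claim holds for all indices $1\le i<j$. Put
$\Delta_i=E_i-E_{i-1}$ and $t_i=(\ee2^{-i})^{1/3}$. By \eqref{shift} and
Proposition~\ref{prop-key}(2), for $i<j$ and $|u|=1$,
\[
|\Delta_i|\le ct_i^3\ \text{ on }\cB_\rr,\qquad
|\partial_u^3\Delta_i|\le ci\ \text{ on }\cB_{r_i}.
\]
If $|P|<r_{i+1}$, the ball of radius $t_i$ about $P$ lies in $\cB_{r_i}$. Adding
and subtracting the Taylor expansions of $\Delta_i(P\pm t_iu)$, we find
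\begin{equation}\label{interp}
|\partial_u\Delta_i(P)|\le ci\,t_i^2,\qquad|\partial_u^2\Delta_i(P)|\le ci\,t_i .
\end{equation}
It follows that
\[
|\Delta_i(P+h)-\Delta_i(P)-h\cdot\nabla\Delta_i(P)|\le ci\,t_i|h|^2,\qquad|h|\le1.
\]
For $|h|\le t_i$ this is Taylor's formula. For $|h|>t_i$ we estimate the three
terms separately.

Now let $|P|<r_j$ and $v=\nabla E_{j-1}(P)$, so that $|v|\le1-q$ by \eqref{Lip}.
Write $E_j=E_0+\sum_{i<j}\Delta_i+\Delta_j$. The function $E_0$ is convex,
$\sum_{i\ge1}i\,t_i\le c\,\ee^{1/3}$, and $|\Delta_j|\le c\,\ee2^{-j}$ on $\cB_\rr$ by
\eqref{shift}. Hence
\[
E_j(P+h)-E_j(P)-v\cdot h\ge-c\,\ee^{1/3}|h|^2-c\,\ee2^{-j},\qquad|h|\le1.
\]
The constants come from \eqref{shift} and Proposition~\ref{prop-key} and do not
depend on $j$. So \eqref{S} follows, under a smallness condition on $\ee$ that is
independent of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(1)]
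By \eqref{shift} and \eqref{interp}, the series $E=E_0+\sum_i\Delta_i$ converges
uniformly on $\cB_\pp$ together with its first and second derivatives. Thus $E$
is $C^2$ there, and
\[
\nabla^2E\ge\nabla^2E_0-c\,\ee^{1/3}\ge(1+\pp^2)^{-3/2}-c\,\ee^{1/3}>0 .
\]
Being even and strictly convex on $\cB_\pp$, the function $E$ has $0$ as its only
minimizer in that ball. For $|P|\ge\pp$, Lemma~\ref{le-Lip} gives
$E(P)\ge(1-c\,\ee)\sqrt{1+\pp^2}>1+c\,\ee\ge E(0)$.
\end{proof}

\section{The dressing transformation}\label{sec-DT}

From now on $P\in\cB_\pp$. The conclusions of Proposition~\ref{prop-key}
concerning the gap and $\chi$ are then available for all $j$. They are trivial
for $j=0$, where $\Pi_0=1$ and $\chi=0$. We compare two successive ground state
projections in $\sH_{j+1}=\sH_j\otimes\sF(\cS_j)$.

\begin{prop}\label{prop-step}
For $j\ge0$ we have
$\|U_j\Pi_{j+1}U_j^*-\Pi_j\otimes\PO\|\le c\,\ee\,(1+\ee\sqrt j)\rho_j$.
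\end{prop}

\begin{proof}
Let $v=\nabla E_j(P)$, $F=1_{\cS_j}G+kf_j$ and $J=J(P,P)$. In $\sF(\cS_j)$ define
\[
Z=-\Pf+\ee\vp(F)-\ee^2\SP{f_j}{G+\tfrac12kf_j},\qquad L=d\Gamma(|k|-k\cdot v).
\]
By \eqref{Weyl} and $v\cdot F=|k|f_j$,
\begin{gather*}
D':=U_jD_{j+1}U_j^*=D_j\otimes1+\textstyle\sum_a\sigma_a\otimes Z_a,\\
\check H:=U_jH_{j+1}U_j^*=T'+\Hf\otimes1+1\otimes(L-v\cdot Z)+\gamma,
\end{gather*}
with a real number $|\gamma|\le c\,\ee^2\rho_j$. Since $\|F\|\le c\rho_j$, we have
$\|Z_a\Omega\|\le c\,\ee\rho_j$, and $Z_a$ and $L$ are bounded by $c\rho_j$ on vectors
with at most two photons.

For $\theta\in\sF(\cS_j)$ with finitely many photons let
$X_\theta\psi=\psi\otimes\theta$. Then
$D'X_\theta-X_\theta D_j=\sum_aX_{Z_a\theta}\sigma_a$. We apply the second identity
in \eqref{intertwine}, and then move $R_s'$ past $X_{Z_a\theta}$ by means of the
first one. The term with three resolvents is absolutely integrable, and we get
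\[
T'(\psi\otimes\theta)=T\psi\otimes\theta+\sum_aJ_a\psi\otimes Z_a\theta
+O\big(\|\psi\|\max_{a,a'}\|Z_{a'}Z_a\theta\|\big),\qquad\psi\in\dom(N).
\]
Thus, up to the same error,
\[
(\check H-E_j-\gamma)(\psi\otimes\theta)=(H_j-E_j)\psi\otimes\theta
+\sum_a(J_a-v_a)\psi\otimes Z_a\theta+\psi\otimes L\theta .
\]
Let $\phi\in\Ran\Pi_j$ be normalized, let $\chi_a=(\partial_{P_a}\Pi_j)\phi$, and
take the trial vector
\[
\Psi=\phi\otimes\Omega+\sum_a\chi_a\otimes Z_a\Omega .
\]
In $(\check H-E_j-\gamma)\Psi$ the terms $(J_a-v_a)\phi\otimes Z_a\Omega$ and
$(H_j-E_j)\chi_a\otimes Z_a\Omega$ cancel by \eqref{corrector}. Every other
non-zero term has at least two factors $Z$ or $L$ acting on $\Omega$. So
\eqref{Lambda} and Proposition~\ref{prop-key}(2) give
\[
\|(\check H-E_j-\gamma)\Psi\|\le c\,\ee\,(1+\ee\sqrt j)\rho_j^2,\qquad
\|\Psi-\phi\otimes\Omega\|\le c\,\ee^2\sqrt j\,\rho_j .
\]
On the range of $1-U_j\Pi_{j+1}U_j^*$ we have
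$\check H-E_j-\gamma\ge q\rho_{j+1}/2-c\,\ee\rho_j\ge q\rho_j/8$, by the gap of
$H_{j+1}$ and \eqref{shift}. Therefore
$\|(1-U_j\Pi_{j+1}U_j^*)\,\phi\otimes\Omega\|\le c\,\ee\,(1+\ee\sqrt j)\rho_j$, and
\eqref{angle} concludes the proof.
\end{proof}

\section{Existence, multiplicity and absence of ground states}\label{sec-gs}

For $j<m<\infty$ we have $\wt H_m^\infty=W_jH'W_j^*$, where $H'$ is given by
\eqref{Hprime} with $f=f_j+\dots+f_{m-1}$. So \eqref{compare} holds for the pair
$\wt H_m^\infty,\wt H_j^\infty$. Its first inequality shows that the forms of
$\wt H_m^\infty$ are uniformly equivalent to that of $H_0^\infty$ and converge to a
closed form on $\dom(\Hf^{1/2})$. The associated operator $\wt H_\infty$ inherits
both inequalities in \eqref{compare}. In particular,
$\|\wt H_\infty^{-1}-(\wt H_j^\infty)^{-1}\|\to0$, and $\inf\Spec\wt H_\infty=E$.

By \eqref{out}, the ground state projections of $H_j^\infty$ and $\wt H_j^\infty$
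are $\Pi_j^\infty=\Pi_j\otimes\PO$ and $\wt\Pi_j=W_j\Pi_j^\infty W_j^*$. The norm
$\|\wt\Pi_{j+1}-\wt\Pi_j\|$ is the one estimated in Proposition~\ref{prop-step}.
Summing over $j$, we obtain a projection $\wt\Pi$ of rank two with
\begin{equation}\label{rate}
\|\wt\Pi-\wt\Pi_j\|\le c\,\ee\,(1+\ee\sqrt j)\rho_j .
\end{equation}

\begin{lem}\label{le-overlap}
If $\phi$ is normalized and $H\phi=E\phi$, then
$\liminf_j\|\Pi_j^\infty\phi\|>0$. The same holds with $\wt H_\infty$ and
$\wt\Pi_j$ in place of $H$ and $\Pi_j^\infty$.
\end{lem}

\begin{proof}
Let $S_j$ be the projection onto the states without photons in
$\{|k|<\rho_j\}$. It commutes with $W_j$ and tends strongly to $1$. By
\eqref{out} and the gap of $H_j$,
$H_j^\infty-E_j\ge\frac q2\rho_j(S_j-\Pi_j^\infty)$. Hence the second inequality in
\eqref{compare} and \eqref{shift} give
\[
0=\SP\phi{(H-E)\phi}\ge\tfrac q4\rho_j
\big(\|S_j\phi\|^2-\|\Pi_j^\infty\phi\|^2\big)-c\,\ee\rho_j .
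\]
Thus $\liminf_j\|\Pi_j^\infty\phi\|^2\ge1-c\,\ee$. The proof with tildes is the
same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(1) and Theorem~\ref{thm1}(2)]
Passing to the limit in $(\wt H_j^\infty)^{-1}\wt\Pi_j=E_j^{-1}\wt\Pi_j$ shows that
$\Ran\wt\Pi$ consists of ground states of $\wt H_\infty$. By
Lemma~\ref{le-overlap} and \eqref{rate}, no ground state is orthogonal to
$\Ran\wt\Pi$. So $\wt\Pi=1_{\{E\}}(\wt H_\infty)$. Since $H^\ren$ is unitarily
equivalent to $\wt H_\infty$, Theorem~\ref{thm2}(1) follows.

At $P=0$ all gradients $\nabla E_j$ vanish, because $E_j$ is even. Hence $W_j=1$,
and $\wt H_\infty(0)=H(0)$ by \eqref{compare} with $m=\infty$ and $f=0$. Moreover,
Proposition~\ref{prop-key}(1) applies with $v=0$ and gives
$\|N^{1/2}\wt\Pi_j\|\le c\,\ee$. By \eqref{rate} and Fatou's lemma,
$\|N^{1/2}\wt\Pi\|\le c\,\ee$.
\end{proof}

The remaining assertions come from the divergence of the photon cloud. Put
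$g_j(P)=\sum_{\ell<j}f_\ell(P)$, so that $W_j=U(g_j)$.

\begin{lem}\label{le-div}
If $P,Q\in\cB_\pp$ are distinct, then $\|g_j(P)-g_j(Q)\|\to\infty$.
\end{lem}

\begin{proof}
The functions $f_\ell(P)-f_\ell(Q)$ have disjoint supports. With
$v=\nabla E_\ell(P)$ and $v'=\nabla E_\ell(Q)$, polar coordinates give
\[
\|f_\ell(P)-f_\ell(Q)\|^2=\frac{\ln2}{(2\pi)^3}\int_{S^2}
\Big|\nabla_{S^2}\ln\frac{1-n\cdot v}{1-n\cdot v'}\Big|^2dn .
\]
The right side is continuous in $(v,v')$. It vanishes only if the quotient is
constant in $n$, which forces $v=v'$. As $\ell\to\infty$, the pair $(v,v')$ tends to
$(\nabla E(P),\nabla E(Q))$, and these two vectors differ by strict convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(3)]
Let $P\ne0$. Since $g_j(0)=0$, Lemma~\ref{le-div} gives $\|g_j(P)\|\to\infty$. A
matrix element of $W_j$ between two coherent vectors has modulus at most
$\exp(-\ee^2\|g_j-g\|^2/4)$ for some fixed $g$. So $W_j\to0$ weakly. As $\wt\Pi$ has
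finite rank, every normalized $\phi\in\sH$ satisfies
\[
\|\Pi_j^\infty\phi\|=\|\wt\Pi_jW_j\phi\|
\le\|\wt\Pi_j-\wt\Pi\|+\|\wt\Pi W_j\phi\|\longrightarrow0 .
\]
By Lemma~\ref{le-overlap}, $\phi$ is not a ground state of $H(P)$.
\end{proof}

\section{Coherent infra-red representations}\label{sec-rep}

The arguments of this section are of a standard kind for coherent
representations; compare \cite{F73,CF}.

\begin{proof}[Proof of Theorem~\ref{thm2}(2)]
For $A\in\fA^\circ$, \eqref{local} and \eqref{rate} give
\[
\Tr[\Pi_j^\infty A]=\Tr[\wt\Pi_jW_jAW_j^*]\longrightarrow
\Tr[\wt\Pi\,W_\infty\pi_P(A)W_\infty^*]=\Tr[1_{\{E\}}(H^\ren)\pi_P(A)],
\]
since $\wt\Pi_j-\wt\Pi$ has rank at most four. The last expression is continuous
on $\fA$, in which $\fA^\circ$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(3)]
For large $j$ put $d_j=g_j(P)-g_j(Q)$ and $h_j=\pi d_j/(\ee\|d_j\|^2)$. Then
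$\ee\SP{d_j}{h_j}=\pi$, and $\|h_j\|\to0$ by Lemma~\ref{le-div}. Hence
$e^{i\vp(h_j)}\to1$ strongly. The unitaries
$Y_j=e^{i\ee\SP{g_j(P)}{h_j}}e^{i\vp(h_j)}$ belong to $\fW\cap\fA^\circ$. By
\eqref{local} and \eqref{Weyl},
\[
W_\infty(P)\pi_P(Y_j)W_\infty(P)^*=e^{i\vp(h_j)},\qquad
W_\infty(Q)\pi_Q(Y_j)W_\infty(Q)^*=-e^{i\vp(h_j)}.
\]
So $\pi_P(Y_j)\to1$ and $\pi_Q(Y_j)\to-1$ strongly. If a positive functional
$\omega$ on $\fW$ is normal for both representations, then $\omega(Y_j)$ converges
both to $\omega(1)$ and to $-\omega(1)$, whence $\omega=0$. This is disjointness.
The functional $\omega_P$ is non-zero and $\pi_P$-normal by Part (2), so it is not
$\pi_Q$-normal.
\end{proof}

\end{document}
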